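\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\eqdist}{\stackrel{d}{=}}
\newcommand{\wh}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\uli}{\underline}

\begin{document}

\title{A one-step approach to the stationary tail index of iterated random Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi$ be a random Lipschitz map of a metric space $(\X,d)$ with a stationary law $\pi$, and suppose that
$$ F(d(x_0,x))\ \le\ d(x_0,\Psi(x))\ \le\ G(d(x_0,x)) $$
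for nondecreasing random functions $F$ and $G$. Alsmeyer's sandwich theorem places the tail of $d(x_0,\cdot)$ under $\pi$ between the stationary tails of $F$ and $G$. We prove it by a maximum principle for the difference of two distribution functions, which needs neither contraction nor continuity. We also prove his two companion theorems, which determine the tail index from a moment equation $\E M^\kappa=1$. Their known proofs rest on renewal theory. Here they follow from testing the stationarity equation against the function $x\mapsto\min(x,t)$. No result beyond elementary measure theory is used.
\end{abstract}

\section{Introduction}

A Markov chain driven by iid random Lipschitz maps often has a stationary law with a power tail, even if each map has light-tailed coefficients. The exponent can frequently be found by comparing the maps with simpler ones on the line. This method was developed by Alsmeyer \cite{Als}, and our purpose is to give elementary proofs of his main results. We begin with the setting.

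Let $(\X,d)$ be a complete separable metric space with unbounded metric, and fix $x_0\in\X$. Let $\Psi,\Psi_1,\Psi_2,\dots$ be iid random Lipschitz self-maps of $\X$. All random functions are assumed to be jointly measurable. Write
$$ \Psi_{n:1}:=\Psi_n\circ\dots\circ\Psi_1\quad\text{and}\quad\Psi_{1:n}:=\Psi_1\circ\dots\circ\Psi_n. $$
The chain $X_n=\Psi_{n:1}(X_0)$ is called an \emph{iterated function system} (IFS). It is \emph{contractive} if $\lim_n n^{-1}\log L(\Psi_{n:1})<0$ a.s., where $L$ denotes the Lipschitz constant. It has \emph{a.s.\ backward limit} $\wh X_\infty$ if $\Psi_{1:n}(x)\to\wh X_\infty$ a.s.\ for every $x$. The law of this limit is then the unique stationary law.

Throughout, $\pi$ is any stationary law of the IFS, which need not be contractive. The variable $X_0$ has law $\pi$ and is independent of the maps and of all random bounds attached to them. We study the tail of $D:=d(x_0,X_0)$ by means of the identity
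\begin{equation}\label{eq:stat}
D\ \eqdist\ D_1\ :=\ d(x_0,\Psi(X_0)).
\end{equation}

The main result of \cite{Als}, Theorem 5.1 there, bounds the tail of $D$ by the stationary tails of two monotone systems. Its proof iterates the bounds $n$ times and passes to the limit with Elton's theorem \cite{Elton}. Theorems 5.3 and 5.4 of \cite{Als} then identify the exponents. They depend on the Kesten--Goldie theorem \cite{Kesten,Goldie}, on an analysis of a max-type recursion, and on Cram\'er's estimate for the maximum of a random walk \cite[Ch.~XII]{Feller}.

We prove all three theorems, under the same numbers, from the single step \eqref{eq:stat}. For the first, we look at a half-line on which two laws differ most. The smallest such half-line has to be invariant, and an unbounded stationary law rules this out (Section \ref{sec:max}). The argument in \cite{Als} is itself brief once convergence is granted, so the saving here lies in the tools rather than in the length: the comparison of laws involves no iterates and no limit theorem. For the other two theorems, all the results just listed are replaced by two estimates based on Jensen's inequality (Section \ref{sec:trunc}). These give the order of the tail, which is what the theorems assert. They do not give the Kesten--Goldie limit of $t^\kappa\,\Prob(D>t)$.

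We close with the related work. Comparison of monotone chains by iteration is classical, see \cite{KKO,MS}. Examining the set where a harmonic function is maximal is a standard device, familiar from the Choquet--Deny theorem \cite{CD}. Invariant half-lines appear as the obstruction to a power tail in Guivarc'h and Le Page \cite{GL}. The quantity estimated in Section \ref{sec:trunc} is an integral of the difference $\Prob(D>u)-\Prob(MD>u)$ on which Goldie \cite{Goldie} builds his renewal equation. The closest earlier simplification is due to Buraczewski and Damek \cite{BD}. Their short proof of a lower tail bound allows negative additive terms, which ours does not, but it takes the Kesten--Goldie theorem and Cram\'er's estimate as inputs. Finally, our proofs need no nonarithmeticity assumption. That Theorems 5.3 and 5.4 survive in the arithmetic case was shown by Kevei \cite{Kevei}, using renewal theory.

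\section{Tail index and stochastic order}

Following \cite{Als}, the \emph{lower} and \emph{upper tail index} of a random variable $U$ are
$$ -\limsup_{t\to\infty}\frac{\log\Prob(U>t)}{\log t}\quad\text{and}\quad-\liminf_{t\to\infty}\frac{\log\Prob(U>t)}{\log t}. $$
For $U=D$ they are denoted by $\vth_*$ and $\vth^*$. If both equal $\vth\in(0,\infty)$, then $U$ has \emph{tail index} $\vth$; in particular, $U$ is not bounded above. The index is \emph{exact} if $t^\vth\,\Prob(U>t)$ stays between two positive constants for large $t$.

We write $U\preceq V$ if $\Prob(U>t)\le\Prob(V>t)$ for all $t\in\R$. Equivalently, $\E g(U)\le\E g(V)$ for all bounded nondecreasing $g$. Note that
\begin{equation}\label{eq:rigid}
U\preceq V\ \text{ and }\ U\ge V\text{ a.s.}\quad\Longrightarrow\quad U=V\text{ a.s.},
\end{equation}
because then $\Prob(V\le t<U)=0$ for every rational $t$.

\section{A maximum principle}\label{sec:max}

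Let $I\subset\R$ be a Borel set. A \emph{segment} is a set $I\cap(-\infty,a)$ or $I\cap(-\infty,a]$ with $a\in[-\infty,\infty]$. Segments are totally ordered by inclusion, and the preimage of a segment under a nondecreasing map $I\to I$ is a segment. The intersection of a nonempty family of segments is the limit of a decreasing sequence of members: take its least member if there is one, and otherwise members whose endpoints decrease to the infimum.

A \emph{trap} of a random function $H:I\to I$ is a segment $J\ne\emptyset,I$ such that $H(J)\subset J$ a.s.

\begin{Lemma}\label{lem:max}
Let $H:I\to I$ be a nondecreasing random function without a trap. Let $U,V$ be $I$-valued random variables, each independent of $H$. If $U\preceq H(U)$ and $H(V)\preceq V$, then $U\preceq V$.
\end{Lemma}

\begin{proof}
For a segment $J$ put $\sigma(J):=\Prob(V\in J)-\Prob(U\in J)$. We must show that $m:=\sup_J\sigma(J)$ is zero.

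There is a least segment $J$ with $\sigma(J)=m$. Indeed, the intersection $J_n$ of all segments with $\sigma\ge m-1/n$ satisfies $\sigma(J_n)\ge m-1/n$, and we may take for $J$ the increasing union of the $J_n$. By the hypotheses and Fubini's theorem,
$$ m\ =\ \sigma(J)\ \le\ \Prob(H(V)\in J)-\Prob(H(U)\in J)\ =\ \E\,\sigma(H^{-1}J)\ \le\ m. $$
Thus $\sigma(H^{-1}J)=m$ a.s., and minimality gives $J\subset H^{-1}J$ a.s. Since there is no trap, $J$ is $\emptyset$ or $I$, and so $m=0$.
\end{proof}

\section{Truncated moments}\label{sec:trunc}

This section takes the place of implicit renewal theory. For a random variable $M\ge0$ and $\kappa>0$, consider the conditions
\begin{description}
\item[(M1)] $\E M^\kappa=1$ and $\Prob(M=1)<1$;
\item[(M2)] $\E M^\kappa\log^+M<\infty$.
\end{description}
Both follow from conditions (IRT-1)--(IRT-3) of \cite{Als}. Under (M1) we have $\Prob(M<1)>0$ and, by the strict form of Jensen's inequality,
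\begin{equation}\label{eq:jensen}
\E M^p<1\ \text{ for }0<p<\kappa,\qquad \E M^p>1\ \text{ for }p>\kappa.
\end{equation}

\subsection{The loss in one step}

Let $M\ge0$ satisfy $\E M\le1$ and $\Prob(M<1)>0$. Fix $\lambda>1$ such that $c_0:=\E(1-\lambda M)^+>0$. For $t>0$ and $x\ge0$ define
$$ \Delta_t(x)\ :=\ (x\wedge t)-\E(Mx\wedge t). $$
Then
\begin{align}
&0\le\Delta_t(x)\le t &&\text{for all }x,\label{eq:D1}\\
&\Delta_t(x)=\E(t-Mx)^+\ge c_0t &&\text{if }t\le x\le\lambda t,\label{eq:D2}\\
&\Delta_t(x)=\E(Mx-t)^+ &&\text{if }x\le t\text{ and }\E M=1.\label{eq:D3}
\end{align}
The first line is Jensen's inequality, and the other two are read off from the definition. Both tail estimates come from bounding $\E\Delta_t(D)$ uniformly in $t$. In the two propositions below, $D$ is an arbitrary nonnegative random variable.

\subsection{The upper estimate}

\begin{Prop}\label{prop:upper}
Let $M,R\ge0$, let $D$ be independent of $(M,R)$, and suppose that $D\preceq MD+R$. If (M1) holds and $\E R^\kappa<\infty$, then $\Prob(D>t)=O(t^{-\kappa})$.
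\end{Prop}

\begin{proof}
Let $0<p\le\kappa$. Put $W:=D^p$ and $Q_p:=(MD+R)^p-(MD)^p$, so that $W\preceq M^pW+Q_p$. Form $\Delta_t$, $\lambda$ and $c_0$ with $M^p$ in place of $M$. By \eqref{eq:D1} and \eqref{eq:D2},
$$ c_0t\,\Prob(t<W\le\lambda t)\ \le\ \E\Delta_t(W)\ =\ \E(W\wedge t)-\E(M^pW\wedge t)\ \le\ \E Q_p. $$
Divide by $t$, apply this at $t,\lambda t,\lambda^2t,\dots$ and add up. The result is
\begin{equation}\label{eq:boot}
\E Q_p<\infty\quad\Longrightarrow\quad\Prob(D>t)=O(t^{-p}).
\end{equation}

If $p\le1$, then $Q_p\le R^p$ is integrable. If $p>1$, then
$$ Q_p\ \le\ pR(MD+R)^{p-1}\ \le\ p2^{p-1}\big((M\vee R)^pD^{p-1}+R^p\big). $$
By independence, this is integrable if $\E D^{p-1}<\infty$, and hence if $\Prob(D>t)=O(t^{-(p-1/2)})$. So \eqref{eq:boot} takes us from an exponent $p\le 1$ up to $\kappa$ in finitely many steps of size $1/2$.
\end{proof}

\subsection{The lower estimate}

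\begin{Prop}\label{prop:lower}
Let $M\ge0$ be independent of $D$ and satisfy (M1) and (M2). Suppose that, for some $r\ge0$,
\begin{equation}\label{eq:super}
MD\one_{\{D>r\}}\preceq D\quad\text{and}\quad\Prob(D>r)>0.
\end{equation}
Then $\liminf_{t\to\infty}t^\kappa\,\Prob(D>t)>0$.
\end{Prop}

\begin{proof}
Passing to $(D^\kappa,M^\kappa,r^\kappa)$, we may take $\kappa=1$. We may also assume that
\begin{equation}\label{eq:cap}
\Prob(D>t)\le1/t\quad\text{for all }t>0.
\end{equation}
To see this, let $D^*\ge0$ be independent of $M$ with $\Prob(D^*>t)=\Prob(D>t)\wedge t^{-1}$ for $t>0$. Then $\Prob(MD^*\one_{\{D^*>r\}}>t)$ is at most $\Prob(D>t)$, by $D^*\preceq D$ and \eqref{eq:super}. It is also at most $\Prob(MD^*>t)\le\E M/t=1/t$. So $D^*$ satisfies \eqref{eq:super}, and it suffices to treat $D^*$.

Choose $s\ge r$, $s>0$, with $\Prob(s<D\le\lambda s)>0$, and let $t>s$. The function $g(x):=(x\wedge t)-(x\wedge s)$ is nondecreasing and vanishes on $[0,s]$. Hence \eqref{eq:super} gives
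$$ \E[g(D);D>s]\ =\ \E g(D)\ \ge\ \E[g(MD);D>s]. $$
Since $g(x)-\E g(Mx)=\Delta_t(x)-\Delta_s(x)$, we obtain from \eqref{eq:D1} and \eqref{eq:D2} that
\begin{equation}\label{eq:level}
\E\Delta_t(D)\ \ge\ \E[\Delta_s(D);D>s]\ \ge\ c_0s\,\Prob(s<D\le\lambda s)\ =:\ 2c\ >\ 0.
\end{equation}

Small values of $D$ contribute little to the left side. For $0<\eps<1$, we use \eqref{eq:D3} and then \eqref{eq:cap}, conditionally on $M$, to get
\begin{align*}
\E[\Delta_t(D);D\le\eps t]\ &=\ \int_t^\infty\Prob(MD>u,\,D\le\eps t)\,du\\
&\le\ \E\int_t^\infty\frac Mu\,\one_{\{u<\eps tM\}}\,du\ =\ \E\big[M\log^+(\eps M)\big].
\end{align*}
By (M2) and dominated convergence, the last term is at most $c$ for some $\eps$ that does not depend on $t$. As $\Delta_t\le t$, \eqref{eq:level} now yields $t\,\Prob(D>\eps t)\ge c$ for all $t>s$.
\end{proof}

\section{Main results}

We return to $D=d(x_0,X_0)$ with $X_0$ of law $\pi$. The first result is the sandwich theorem.

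\begin{Theorem}\label{thm:sandwich}
Let $[0,\infty)\subset I\subset\R$, and let $F_n,G_n:I\to I$ be nondecreasing continuous random functions. Suppose that the triples $(\Psi_n,F_n,G_n)$ are iid copies of $(\Psi,F,G)$ and that, almost surely,
\begin{equation}\label{eq:sandwich}
F(d(x_0,x))\ \le\ d(x_0,\Psi(x))\ \le\ G(d(x_0,x))\quad\text{for all }x\in\X.
\end{equation}
Assume that the systems generated by $(F_n)$ and $(G_n)$ are contractive, with a.s.\ backward limits $\wh Y_\infty,\wh Z_\infty$ whose laws $\pi_F,\pi_G$ have tail indices $\vth_F,\vth_G$. Then:
\begin{description}
\item[(a)] $\Prob(\wh Y_\infty>t)\le\Prob(D>t)\le\Prob(\wh Z_\infty>t)$ for all $t$.
\item[(b)] If $(X_n)$ is contractive with a.s.\ backward limit $\wh X_\infty$, then
$$ \wh Y_\infty\ \le\ d(x_0,\wh X_\infty)\ \le\ \wh Z_\infty\quad\text{a.s.} $$
\item[(c)] $\vth_G\le\vth_*\le\vth^*\le\vth_F$. If $\pi_F$ and $\pi_G$ have the same exact tail index, then it is also the exact tail index of $D$.
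\end{description}
\end{Theorem}

\begin{proof}
Neither $F$ nor $G$ has a trap. A trap is bounded above and contains all backward iterates of its points, whereas $\wh Y_\infty$ and $\wh Z_\infty$ are not bounded above.

(a) By \eqref{eq:stat} and \eqref{eq:sandwich}, $F(D)\preceq D\preceq G(D)$. Let $Y$ and $Z$ have laws $\pi_F$ and $\pi_G$ and be independent of $(F,G)$. Lemma \ref{lem:max}, applied to $(H,U,V)=(F,Y,D)$ and to $(G,D,Z)$, gives $Y\preceq D\preceq Z$.

(b) Put $\wh D:=d(x_0,\wh X_\infty)$, and let a prime denote the same limits formed from the maps with indices $2,3,\dots$ The primed triple is a copy of the unprimed one and is independent of $(\Psi_1,F_1,G_1)$. By continuity, $\wh X_\infty=\Psi_1(\wh X'_\infty)$, $\wh Y_\infty=F_1(\wh Y'_\infty)$ and $\wh Z_\infty=G_1(\wh Z'_\infty)$. So \eqref{eq:sandwich} implies
$$ \wh D\vee\wh Z_\infty\ \le\ G_1(\wh D'\vee\wh Z'_\infty)\quad\text{and}\quad\wh D\wedge\wh Y_\infty\ \ge\ F_1(\wh D'\wedge\wh Y'_\infty). $$
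Lemma \ref{lem:max} gives $\wh D\vee\wh Z_\infty\preceq\wh Z_\infty$ and $\wh Y_\infty\preceq\wh D\wedge\wh Y_\infty$. By \eqref{eq:rigid}, both are almost sure equalities, which is the claim.

(c) This follows from (a) and the definitions.
\end{proof}

\begin{Rem}
Contraction was not used. Parts (a) and (c) hold for any nondecreasing $F$ and $G$ without traps, continuous or not, and for any stationary laws $\pi_F,\pi_G$ of theirs (having tail indices, in the case of (c)). Backward limits are then not needed either.
\end{Rem}

We turn to bounds that can be computed from $\Psi$. For $r>0$, let $\uli M(r)$ and $\ovl M(r)$ be the infimum and supremum of $d(x_0,\Psi(x))/d(x_0,x)$ over $\{x:d(x_0,x)>r\}$. Let $\uli Q(r)$ and $\ovl Q(r)$ be the infimum and supremum of $d(x_0,\Psi(x))$ over $\{x:d(x_0,x)\le r\}$. As $r\to\infty$, we have monotone limits $\uli M(r)\uparrow\uli M$ and $\ovl M(r)\downarrow\ovl M$, with $\uli M\le\ovl M$.

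\begin{Theorem}\label{thm:bounds}
For $r>0$, consider the following conditions:
\begin{description}
\item[(B1)] $\uli M(r)$ satisfies (M1) and (M2) with $\kappa=\alpha(r)$;
\item[(B2)] $\ovl M(r)$ satisfies (M1) with $\kappa=\beta(r)$;
\item[(B3)] $\Prob(\uli Q(r)>r)>0$ and $\E\,\ovl Q(r)^{\beta(r)}<\infty$.
\end{description}
\begin{description}
\item[(a)] If they hold for some $r$, there are $c,C>0$ such that
$$ c\,t^{-\alpha(r)}\ \le\ \Prob(D>t)\ \le\ C\,t^{-\beta(r)}\quad\text{for large }t. $$
In particular, $\beta(r)\le\vth_*\le\vth^*\le\alpha(r)$.
\item[(b)] If they hold for all large $r$, then $\alpha:=\lim_r\alpha(r)$ and $\beta:=\lim_r\beta(r)$ exist, and $\beta\le\vth_*\le\vth^*\le\alpha$.
\item[(c)] If moreover $\alpha=\beta$, then $D$ has tail index $\alpha$.
\item[(d)] If in addition $\E\,\ovl M(s)^{\alpha(s)}<\infty$ for some $s$ satisfying (B1), then $\uli M=\ovl M=:M$ a.s., $\E M^\alpha=1$ and $\E M^\alpha\log^+M<\infty$.
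\end{description}
\end{Theorem}

Conditions (B1)--(B3) follow from (TB-1)--(TB-3) of \cite{Als}. This includes the variant there with $\inf_{x\in\X}d(x_0,\Psi(x))$ in place of $\uli Q(r)$, since that infimum is at most $\uli Q(r)$.

\begin{proof}
(a) By the definitions,
$$ \uli M(r)\,D\,\one_{\{D>r\}}\ \le\ D_1\ \le\ \ovl M(r)\,D+\ovl Q(r). $$
If $D\le r$ a.s., then $D_1\ge\uli Q(r)$ a.s., which contradicts \eqref{eq:stat} and (B3). So $\Prob(D>r)>0$, and Propositions \ref{prop:upper} and \ref{prop:lower} apply.

(b), (c) By \eqref{eq:jensen} and the monotonicity of $\uli M(r)$ and $\ovl M(r)$, the exponent $\alpha(r)$ is nonincreasing and $\beta(r)$ is nondecreasing. Let $r\to\infty$ in (a).

(d) For large $r$ we have $\beta(r)\le\alpha(r)\le\alpha(s)$. Thus $\uli M(r)^{\alpha(r)}$ and $\ovl M(r)^{\beta(r)}$ are dominated by $1+\ovl M(s)^{\alpha(s)}$. In the limit, $\E\,\uli M^\alpha=\E\,\ovl M^\alpha=1$, so $\uli M=\ovl M$ a.s. If $\alpha(s)>\alpha$, the logarithmic moment is finite because $\E M^{\alpha(s)}<\infty$. If $\alpha(s)=\alpha$, then $M\ge\uli M(s)$ and both have $\alpha$-th moment one. Hence they agree a.s., and (B1) applies.
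\end{proof}

The two lower bounds on $D_1$ were used separately in (a), because their maximum, which appears in \cite[Lemma 5.2]{Als}, is not always a lower bound. For example, $\Psi(x)=(2-x)^+$ on $[0,\infty)$ with $x_0=0$ has $\uli Q(1)=1>\Psi(2)$.

\begin{Theorem}\label{thm:exact}
Let $r\ge0$, and let $M,\uli R,\ovl R\ge0$ be random variables such that \eqref{eq:sandwich} holds with
$$ F(t)=\uli R\vee\big(Mt\,\one_{\{t>r\}}\big)\quad\text{and}\quad G(t)=Mt+\ovl R. $$
If $M$ satisfies (M1) and (M2), $\Prob(\uli R>r)>0$ and $\E\,\ovl R^\kappa<\infty$, then $D$ has exact tail index $\kappa$.
\end{Theorem}

\begin{proof}
By \eqref{eq:stat}, we have $MD\one_{\{D>r\}}\preceq D\preceq MD+\ovl R$ and $\Prob(D>r)\ge\Prob(\uli R>r)>0$. Apply Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\section{Examples}

In both examples, $\X=[0,\infty)$ and $x_0=0$.

\subsection{A lattice multiplier}

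Let $\Psi(x)=2x$ or $\Psi(x)=1$, each with probability $1/2$. Theorem \ref{thm:exact} applies with $M=2$ in the first case and $M=0$ in the second, $\uli R=\ovl R=\one_{\{M=0\}}$, $r=0$ and $\kappa=1$. The stationary law is of St.~Petersburg type (compare \cite{Kevei}):
$$ \pi(\{2^k\})=2^{-k-1},\qquad k\ge0. $$
For $t\ge1$, the function $t\,\Prob(D>t)$ runs through $[1/2,1)$ on every dyadic interval. So, under our hypotheses, the two-sided estimate cannot be improved to a limit.

\subsection{A system with a trap}

Now let $\Psi(x)=2x$ or $\Psi(x)=x\wedge1$, each with probability $1/2$, and take $F=G=\Psi$. The St.~Petersburg law above is still stationary, and so is $\delta_0$. With the former as $\pi_F$ and the latter as $\pi$, the lower bound in Theorem \ref{thm:sandwich}(a) fails. The segment $\{0\}$ is a trap, so this hypothesis cannot be omitted from Lemma \ref{lem:max}.

\end{document}
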